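# Minimax rates and the unlabeled sample size in density-sensitive semisupervised regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression when the regression function is Lipschitz in the exponential density-sensitive metric with sensitivity $\alpha$ and bandwidth $\sigma$, and the support has covering exponent $\xi$ in that metric. Azizyan, Singh and Wasserman showed that unlabeled data improve the minimax rate in this model when $\xi<d-3$. We show that the supervised and semisupervised rates on their class are exactly $n^{-2/(2+d)}$ and $n^{-2/(2+\xi)}$, so unlabeled data help precisely when $\xi<d$. We then let the number of unlabeled points vary. For $0<\xi<d$, $\alpha\ge1$ and polynomially bounded parameters, order $\alpha\sigma^{-d}\log^2 n$ feature vectors are necessary and sufficient for the faster rate. We also find the minimax exponent when there are far fewer than $\alpha\sigma^{-d}$.

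## 1. Introduction

We observe $n$ labeled pairs $(X_i,Y_i)\in[0,1]^d\times\mathbb R$ and $m$ further feature vectors without labels. Put $N=n+m$. The unlabeled points can help to estimate $f(x)=\mathbb E(Y\mid X=x)$ when $f$ is tied to the marginal $P_X$.

Azizyan, Singh and Wasserman (2013), henceforth ASW, express this tie through a metric. Length is weighted by $e^{-\alpha p_\sigma}$, where $p_\sigma$ is $P_X$ smoothed at bandwidth $\sigma$. The function $f$ is Lipschitz in this metric, and $O(\varepsilon^{-\xi})$ balls of radius $\varepsilon$ cover the support. ASW prove a semisupervised upper bound of order $n^{-2/(2+\xi)}$ and a supervised lower bound of order $n^{-2/(d-1)}$. These are separated only when $\xi<d-3$. Their class also requires $m\succeq\alpha^2\sigma^{-d}\log m$ and $m\ge\sigma^{-d(1+\gamma)}$ for some $\gamma>0$.

Our contributions are as follows.

1. We find both minimax rates on the class of ASW, up to constants, for all $d\ge2$ and $0<\xi\le d$.
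2. We find the order of the sample size $N$ needed for the semisupervised rate, including its logarithmic factor.
3. We find the minimax exponent when $N$ is too small to estimate the metric.
4. We show that one estimator attains all the upper bounds, up to an additive $O(\log N/n)$, without knowing $\alpha$, $\sigma$ or $\xi$.

To state the results, let $R_{n,m}$ be the minimax risk for given $\alpha,\sigma,\xi$, as defined in Section 3. Put

$$
h=n^{-1/(2+\xi)},\qquad H=n^{-1/(2+d)},\qquad \ell=\log N,\qquad \kappa=\frac{N\sigma^d}{\alpha}.
$$

Thus $\kappa$ is, up to a constant, the expected number of points in a $\sigma$-ball that is just heavy enough to alter the metric. For small $\kappa$ we also need

$$
\Lambda=\alpha\sigma^{1-d},\qquad r=\Lambda/N,\qquad s=h\vee r,
$$

$$
\rho=h\vee\min\Bigl\{H,\ s^{(1-\xi)_+},\ (\Lambda s/n)^{1/4}\Bigr\}.
$$

**Theorem 1.1.** *Let $d\ge2$, $0\le\xi\le d$, $\alpha\ge0$, $0<\sigma\le H$ and $m\ge0$. The following hold for all large $n$.*

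1. *Always $ch^2\le R_{n,m}\le CH^2$. If $r\ge CH\log n$, then $R_{n,m}\asymp H^2$.*
2. *If $\kappa\ge1$, then $R_{n,m}\le Ch^2N^{C/\sqrt\kappa}$.*
3. *If $0<\xi<d$, $\alpha\ge1$ and $\sigma\ge n^{-A_0}$ for a fixed $A_0$, then $R_{n,m}\ge ch^2n^{c/\sqrt{\kappa\vee1}}$.*
4. *If $\kappa\le1$, then $c\rho^2\ell^{-C}N^{-C\sqrt\kappa}\le R_{n,m}\le C\rho^2\ell^2$.*

The condition $\sigma\le H$ is weaker than the condition $\sigma\preceq n^{-1/(d-1)}$ of ASW. Parts 2 and 3 give the threshold $N\asymp\alpha\sigma^{-d}\log^2n$ (Corollary 5.6). Parts 1 and 2, with the adaptive estimator of Section 6, give the exact ratio

$$
\frac{R_{SS}}{R_S}\asymp n^{-2(d-\xi)/((2+\xi)(2+d))}
$$

of the semisupervised and supervised risks on the class of ASW (Corollary 5.7).

*Related work.* The closest result is that of ASW, and we know of no later improvement for their class. The model, the kernel estimator and the use of interlocking clusters in a lower bound are theirs. Azizyan, Singh and Wasserman (2011) treat a reciprocal metric, with densities bounded above and below on a support of given condition number.

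The value of unlabeled data under cluster and manifold assumptions is studied by Rigollet (2007), Lafferty and Wasserman (2007), Singh, Nowak and Zhu (2008), Niyogi (2013) and Globerson, Livni and Shalev-Shwartz (2017). Göpfert et al. (2019) discuss what such separations mean. Moscovich, Jaffe and Nadler (2017) attain the minimax rate on an unknown manifold, given enough unlabeled points. Tan and Zang (2026) use Fermat distances for classification, and Taupin (2026) estimates conformal metrics on sets of positive reach. Here $P_X$ need have no such regularity.

Our lower bounds use two known devices. One is Chebyshev moment matching, as used by Wu and Yang (2019) for support size estimation. The other is the second moment method for a randomly placed signal; see Ingster and Suslina (2003) and Arias-Castro et al. (2008).

*Outline.* Sections 2 and 3 set up the model. Section 4 proves the upper bounds and Section 5 the lower bounds. Section 6 treats adaptation, and Section 7 says what remains open.

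## 2. Definitions

The labeled pairs are i.i.d. from $P$, with $|Y|\le M$. The unlabeled points are an independent i.i.d. sample from $P_X$, whose support is $S\subset[0,1]^d$. The risk of an estimator is

$$
R_P(\hat f)=\mathbb E\int(\hat f-f)^2\,dP_X .
$$

The case $m=0$ is supervised learning.

*Other notation.* We write $B(x,t)$ for the open Euclidean ball and $W\oplus t=\bigcup_{x\in W}B(x,t)$. Constants $c,C$ may change from line to line. They, and the meaning of "large $n$", depend only on $d,\xi,M$, on $K,L,A$ below, and on $A_0$ and $\gamma$ where these occur. The symbols $\preceq,\succeq,\asymp$ hide such constants.

Put $\beta=\alpha\sigma^{-d}$, so that $\Lambda=\beta\sigma$, $\kappa=N/\beta$ and $r=\sigma/\kappa$. When $\alpha=0$ we set $\kappa=\infty$. If $s=r$, then $(\Lambda s/n)^{1/4}\ge r^{1/2}$. Hence in all cases

$$
s\wedge H\le\rho\le H. \tag{1}
$$

## 3. Density-sensitive function spaces

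### 3.1. The exponential metric

Let $K:[0,\infty)\to[0,\infty)$ be Lipschitz, nonincreasing, and positive exactly on $[0,1)$, with $\int_{\mathbb R^d}K(\|x\|)\,dx=1$. Define

$$
u(x)=\alpha p_\sigma(x)=\beta\int K(\|x-y\|/\sigma)\,dP_X(y).
$$

The *$D$-length* of a rectifiable curve in $\mathbb R^d$ is the integral of $e^{-u}$ along it. The distance $D(x,y)$ is the infimum of the $D$-lengths of curves from $x$ to $y$. In particular $D(x,y)\le\|x-y\|$.

### 3.2. The class

Let $\mathcal N(\varepsilon)$ be the least number of $D$-balls of radius $\varepsilon$ that cover $S$. Fix $L>0$ and $A\ge2$. The class $\mathcal Q(\alpha,\sigma)$ consists of all $P$ for which $f$ is $L$-Lipschitz with respect to $D$ and

$$
\mathcal N(\varepsilon)\le A\varepsilon^{-\xi}\qquad\text{for }h\le\varepsilon\le1. \tag{2}
$$

This is condition (C1) of ASW, with $A$ in place of their $C^\xi$. We set

$$
R_{n,m}=\inf_{\hat f}\ \sup_{P\in\mathcal Q(\alpha,\sigma)}R_P(\hat f).
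$$

By McShane's theorem, a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant. We therefore regard $f$ as defined on $\mathbb R^d$.

### 3.3. Short curves carry mass

The next lemma shows that $\Lambda$ limits the total length of the shortcuts that a probability measure can create.

**Lemma 1.** *If a curve $\gamma$ has $D$-length at most $\lambda$ and its endpoints are at Euclidean distance $t$, then*

$$
4K(0)\Lambda\,P_X(\gamma\oplus\sigma)\ge t-3\lambda .
$$

*Proof.* The part of $\gamma$ on which $u<1$ has Euclidean length at most $e\lambda$. Consider the distance from the starting point. The values it takes at points of $\gamma$ with $u\ge1$ form a set of measure at least $t-3\lambda$. A maximal $2\sigma$-separated subset of these values has at least $(t-3\lambda)/(4\sigma)$ elements. The $\sigma$-balls around the corresponding points are disjoint, and each has mass at least $1/(\beta K(0))$. ∎

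## 4. Semisupervised estimators

Split the labeled data into three nearly equal parts. The features of the first part and the unlabeled points form a sample $Z$ of size at least $N/3$, with empirical measure $\hat P$. The second part is the training sample. The third is used only in Section 6.

We need two standard results. The first is the relative Vapnik–Chervonenkis inequality (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). It gives an event $\mathcal G$, of probability at least $1-1/N$, on which every ball $B$ satisfies

$$
|\hat P(B)-P_X(B)|\le C\Bigl(\sqrt{P_X(B)\,\ell/N}+\ell/N\Bigr). \tag{3}
$$

On $\mathcal G$, every ball of mass at least $C_0\ell/N$ therefore meets $Z$, for a suitable constant $C_0$. The complement of $\mathcal G$ adds at most $4M^2/N\le Ch^2$ to the risk, so we work on $\mathcal G$.

The second result is Theorem 7.1 of Györfi et al. (2002). Let $\mathcal F$ be a finite family of functions bounded by $M$. If $\hat f$ minimizes the squared error over $\mathcal F$ on an independent labeled sample of size of order $n$, then

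$$
\mathbb E\int(\hat f-f)^2dP_X\le2\min_{\phi\in\mathcal F}\int(\phi-f)^2dP_X+C\,\frac{1+\log|\mathcal F|}{n}. \tag{4}
$$

### 4.1. The kernel estimator

Let $\hat D$ be a metric determined by $Z$. Let $\hat f(x)$ be the mean of the training labels with $\hat D(x,X_i)\le t$, or $0$ if there are none. Suppose that $D\le\Delta\hat D$ and that $S$ is covered by $I$ sets of $\hat D$-diameter at most $t$. Then, given $Z$, the risk is at most

$$
L^2\Delta^2t^2+CI/n. \tag{5}
$$

This is the argument of Theorem 4.1 in ASW. The bias of a nonempty average is at most $L\Delta t$. The variance and the event of an empty average contribute at most $C/(nP_X\{\hat D(x,\cdot)\le t\})$ at $x$, and this integrates to at most $CI/n$.

**Theorem 4.1.** *Let $\sigma\le1$. Then $R_{n,m}\le CH^2$. If $\kappa\ge1$, then also $R_{n,m}\le Ch^2N^{C/\sqrt\kappa}$.*

*Proof.* The first bound is (5) with the Euclidean metric and $t=H$.

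Now let $\kappa\ge1$, so that $\beta\le N$. Define $\hat u$ as $u$, with $\hat P$ in place of $P_X$, and put $\bar u=(d+1)\ell$. Let $\hat D$ and $\bar D$ be the path metrics with weights $e^{-(\hat u\wedge\bar u)}$ and $e^{-(u\wedge\bar u)}$.

*Claim 1: $|\hat u\wedge\bar u-u\wedge\bar u|\le C\ell/\sqrt\kappa$ everywhere.*

Write the kernel as an integral of indicators of balls. By (3) and the Cauchy–Schwarz inequality,

$$
|\hat u-u|\le z\sqrt u+z^2,\qquad z=C\sqrt{\ell/\kappa}.
$$

This proves the claim where $u\le\bar u$. Where $u>\bar u$,

$$
\bar u-\hat u\le z\sqrt{\bar u}+z\sqrt{u-\bar u}-(u-\bar u)+z^2\le z\sqrt{\bar u}+2z^2\le C\ell/\sqrt\kappa .
$$

*Claim 2: $D\le\bar D\le D+C/N$.*

The first inequality is clear. Each point of $W=\{u>\bar u\}$ is the centre of a $\sigma$-ball of mass at least $1/(\beta K(0))$. Hence $CN$ balls of radius $2\sigma$ cover $W$, and $W$ meets at most $CN^{d+1}$ closed cubes of a grid of side $\sigma/N$. Since $u$ is $CN/\sigma$-Lipschitz, $u\ge\bar u-C$ on these cubes.

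Follow any curve. Whenever it reaches one of these cubes, go straight to its last point in that cube. Each cube is used at most once, so the new segments have total $\bar D$-length at most $CN^{d+1}(\sigma/N)e^{-\bar u}\le C/N$. On the retained arcs the two weights agree.

*Completion of the proof.* With $\Delta=N^{C/\sqrt\kappa}$, the claims give

$$
\Delta^{-1}D\le\hat D\le\Delta(D+C/N). \tag{6}
$$

Apply (5) with $t=\Delta(2h+C/N)$ and $I=\mathcal N(h)\le Anh^2$. ∎

### 4.2. A graph estimator

For small $\kappa$ we do not estimate $D$. We use $Z$ to build a small family of functions, one of which is close to $f$.

**Theorem 4.2.** *If $\kappa\le1$, then $R_{n,m}\le C\rho^2\ell^2$.*

*Proof.* Put $\varepsilon=C_1s\ell$ with $C_1=1\vee4K(0)C_0$. Then $\varepsilon\ge r\ge\sigma$. If $\varepsilon\ge H$, the result follows from (1) and the Euclidean bound $CH^2$. So assume $\varepsilon<H$, which gives $s\le\rho$.

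Write $\mathcal N=\mathcal N(\varepsilon)$ and fix $\mathcal N$ centres of a cover. Join each $x\in S$ to a centre $o(x)$ by a curve $\gamma_x$ of $D$-length at most $2\varepsilon$. Make $Z$ a graph by joining points at Euclidean distance at most $30\varepsilon$.

*Claim 1: The graph has at most $\mathcal N$ components. The points farther than $14\varepsilon$ from $Z$ have mass at most $C_0\mathcal N\ell/N$.*

Suppose $y\in\gamma_x$ and $\|y-o(x)\|\ge7\varepsilon$. Apply Lemma 1 to the arc from $y$ to the first later point at distance $7\varepsilon$ from $y$. It gives

$$
P_X(B(y,8\varepsilon))\ge\frac{\varepsilon}{4K(0)\Lambda}\ge\frac{C_0\ell}{N},
$$

so this ball meets $Z$. Following $\gamma_x$, we see that each $x\in Z$ is connected in the graph to a point within $15\varepsilon$ of $o(x)$. Points of $Z$ with the same centre thus lie in the same component.

A point $x\in S$ farther than $14\varepsilon$ from $Z$ must lie in $B(o(x),7\varepsilon)$, and that ball must miss $Z$. Each such ball has mass less than $C_0\ell/N$. This proves the claim.

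Let $\lambda\ge60\varepsilon$. For $x\in Z$, let $W_x$ be the largest graph ball centred at $x$ on which $|f-f(x)|\le L\lambda$. Choose a maximal family $x_1,x_2,\dots$ for which the sets $W_{x_i}\oplus\lambda$ are disjoint.

*Claim 2: The family has at most $I$ members, where $I=2\mathcal N+C\varepsilon\Lambda/\lambda^2$. If $\lambda>72\varepsilon\mathcal N$, we may take $I=\mathcal N$.*

At most $\mathcal N$ of the sets $W_{x_i}$ are whole components. Consider a $W_x$ that is not. It contains a graph path along which $f$ changes by more than $L(\lambda-30\varepsilon)$, in steps of at most $30L\varepsilon$. It therefore contains at least $\lambda/(72\varepsilon)$ points whose values differ pairwise by more than $6L\varepsilon$.

On the curve from such a point to its centre, $f$ stays within $2L\varepsilon$ of its initial value. These curves are therefore more than $2\varepsilon\ge2\sigma$ apart. In particular their centres are distinct, which is impossible if $\lambda>72\varepsilon\mathcal N$.

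At most $\mathcal N$ of the sets $W_{x_i}\oplus\lambda$ contain a centre. If $W_x\oplus\lambda$ contains none, apply Lemma 1 to each of the curves, stopped at distance $\lambda/2$ from its start. The $\sigma$-neighbourhoods of these arcs are disjoint and lie in $W_x\oplus\lambda$. Each has mass at least $c\lambda/\Lambda$. Thus

$$
P_X(W_x\oplus\lambda)\ge c\lambda^2/(\varepsilon\Lambda),
$$

and the claim follows.

*The estimator.* A *code* is a list of at most $I$ graph balls, each with a value in $\{jM/N:|j|\le N\}$. There are at most $e^{CI\ell}$ codes. A code defines a function in three steps, with ties broken by a fixed rule.

1. Mark each point of $Z$ within distance $2\lambda$ of a listed ball, and give it the value of the first such ball.
2. Give every point of $Z$ the value of the marked point nearest to it in the graph, or $0$ if there is none.
3. Give every point of $[0,1]^d$ the value of its Euclidean nearest neighbour in $Z$.

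Let $\hat f$ minimize the training error over these functions.

Consider the code that lists the $W_{x_i}$ with the rounded values $f(x_i)$. By maximality, each $W_x$ contains a marked point. Being a graph ball about $x$, it contains the marked point $y$ nearest to $x$. If $y$ was marked by $W_{x_i}$, then

$$
|f(x)-f(x_i)|\le|f(x)-f(y)|+|f(y)-f(x_i)|\le4L\lambda .
$$

The function of this code is therefore within $5L\lambda+M/N$ of $f$ at all points within $14\varepsilon$ of $Z$. By Claim 1 and (4),

$$
R_P(\hat f)\le C(\lambda^2+I\ell/n).
$$

Note that $\mathcal N\ell/n\le Ah^2\ell\le A\varepsilon^2$. The choice $\lambda=60\varepsilon\vee(\Lambda\varepsilon\ell/n)^{1/4}$ gives the bound $C\ell^2\{s^2+(\Lambda s/n)^{1/2}\}$. If $\xi<1$, the choice $\lambda=73A\varepsilon^{1-\xi}$ gives $C\ell^2s^{2(1-\xi)}$. The smallest of these bounds and $CH^2$ is at most $C\rho^2\ell^2$. ∎

## 5. Minimax bounds

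Throughout this section $\sigma\le H$, and $Y=\pm M$ with conditional mean $f(X)$. We use Assouad's method (Tsybakov, 2009, Section 2.7).

### 5.1. The lower bound for a known marginal

**Theorem 5.1.** *For all $\alpha\ge0$ and $m\ge0$, $R_{n,m}\ge ch^2$.*

*Proof.* It suffices to find one $P_X$ satisfying (2), and $q\succeq h^{-\xi}$ functions $\phi_j$ with disjoint supports in $S$, such that

- $|\phi_j|\le Ch$ and $\int\phi_j^2\,dP_X\asymp h^2/q$;
- every sum $\sum_j\omega_j\phi_j$ with $\omega\in\{0,1\}^q$ is $L$-Lipschitz for $D$.

Indeed, take $f=c\sum_j\omega_j\phi_j$. Changing one bit changes the law of the data by at most $Cc^2nh^2/q\le Cc^2$ in Kullback–Leibler divergence. For small $c$, Assouad's lemma gives the result.

*The case $\alpha\ge1$.* Let $k=1\vee\lfloor h^{-\xi/d}/(4d)\rfloor$ and $q=k^d$. Let $P_X$ be uniform on a cubic grid of $q$ points with spacing $t\ge3\sigma/2$.

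A point at distance $y\le t/2$ from an atom is within $\sigma$ of at most one other atom. Hence at that point

$$
u\le v_t(y):=(\beta/q)\{K(y/\sigma)+K((t-y)/\sigma)\},
$$

with equality on the segment joining adjacent atoms. Distinct atoms are therefore at $D$-distance at least $\psi(t)=2\int_0^{t/2}e^{-v_t(y)}dy$, with equality for adjacent ones.

The function $\psi$ is continuous, and $\psi(2\sigma+2h)\ge2h$. Also

$$
\psi(3\sigma/2)\le\tfrac32\sigma e^{-\beta K(3/4)/q}\le2h .
$$

For $\xi=d$ the last step holds because $\sigma\le h$. For $\xi<d$ it holds because $\beta/q\ge H^{-d}h^\xi$ is a positive power of $n$. Choose $t\le2\sigma+2h$ with $\psi(t)=2h$. The grid fits in the unit cube, since $h^{-\xi/d}\le1/H$.

Subgrids with $j=1+\lfloor\varepsilon/(2dh)\rfloor$ points per side have $D$-diameter at most $\varepsilon$. So $\mathcal N(\varepsilon)\le\lceil k/j\rceil^d$, which is either $1$ or at most $h^{d-\xi}\varepsilon^{-d}\le\varepsilon^{-\xi}$. Take $\phi_j$ to be $Lh$ times the indicator of the $j$th atom.

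*The case $\alpha<1$.* Let $a_0=c_0h^{1-\xi/d}$ with $c_0$ small. We construct a measure of mass at most $1/2$ on a cube $Q=[0,a]^d$ with $a\le1/2$, and put the remaining mass at $(1,\dots,1)$. The measure will be uniform, with mass at least $c$, on the concentric cube $Q'$ of side $a/2$. For a number $u_0$ it will satisfy

$$
ae^{-u_0}=a_0,\qquad u\ge u_0-C\text{ on }Q,\qquad u\le u_0+C\text{ on }Q', \tag{7}
$$

with $C$ independent of $c_0$.

First try $a\in[16\sigma,1/2]$. Use density $\varrho=2^{-d-1}a^{-d}$ on the concentric cube of side $3a/4$, and density $2^d\varrho$ on the rest of $Q$. With $u_0=\alpha\varrho$ we have $u=u_0$ on $Q'$. We also have $u\ge u_0$ on $Q$, because one orthant of any $\sigma$-ball centred in $Q$ lies in $Q$. At $a=1/2$ we have $ae^{-u_0}\ge a_0$. By continuity (7) can be met, unless $16\sigma e^{-2c'\beta}>a_0$, where $2c'=2^{-d-1}16^{-d}$.

In that remaining case put $\mu=\frac12\wedge(c'/K(0))$, $u_0=\mu\beta K(0)$ and $a=a_0e^{u_0}$. Then $a\le16\sigma e^{-c'\beta}$. Spread mass $\mu$ uniformly on $Q$. On $Q$,

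$$
|u-u_0|\le C\beta a/\sigma\le C\beta e^{-c'\beta}\le C,
$$

so (7) holds again.

By (7), $\mathcal N(\varepsilon)\le1+\lceil Ca_0/\varepsilon\rceil^d\le2\varepsilon^{-\xi}$ for small $c_0$. Divide $Q'$ into $\lceil h^{-\xi/d}\rceil^d$ equal cubes, and take the $\phi_j$ to be tents of slope $Le^{-u_0-C}$ on them. Their height is of order $h$. ∎

### 5.2. A network with switches

The remaining bounds use one construction. In it $f$ takes $k+1$ levels on the vertices of a graph. Each level is connected, which keeps $\mathcal N$ small, but the sample does not reveal how the levels run.

Fix integers $k,t\ge1$ and a length $a$ with $10tka\le1$. Put $q=t^d$. In the next three paragraphs, lengths are in units of $ka$.

Take the planar square lattice of mesh $1/k$ in the box $[-2,6t+2]\times[4,6t+4]$. The *comb* is the union of $\{0\}\times[6,6t]$ and the segments $[0,6t]\times\{6j\}$, $1\le j\le t$. For $1\le i,j\le t$ there is a *switch*, consisting of

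- the twig $\{6i\}\times[6j,6j+2]$;
- its tip $(6i,6j+2)$;
- the window $[6i-1,6i+1]\times[6j-1,6j+3]$.

Place a copy of this lattice, called a *sheet*, at each point of $\{0,6,\dots,6(t-1)\}^{d-2}$. For $0\le l\le k$, join the copies of $v_l=(-l/k,6)$ in neighbouring sheets by straight lattice paths, called *connectors*. The resulting graph $\Gamma$ has $q$ switches and at most $Cqk^2$ edges. Centre it in the unit cube, and call one copy of $v_0$ the *root*.

Given $\omega\in\{0,1\}^q$, let $T_\omega$ in each sheet be the comb together with the twigs whose bit is $1$. The *level* of a vertex is

$$
F_\omega(v)=k\min\{1,\operatorname{dist}_\infty(v,T_\omega)\}.
$$

The connectors through $v_l$ have level $l$. An edge is *intact* if its ends have the same level. Otherwise the levels differ by one, and the edge is *cut*.

Two facts will be used.

* *Each level is connected by intact edges.* In a sheet, level $0$ is the tree $T_\omega$. A level $0<l<k$ is the boundary of the sup-norm $(l/k)$-neighbourhood of the tree. This is a simple rectilinear polygon, since branches that do not touch are at least $4$ units apart. Level $k$ is the part of the box outside the open unit neighbourhood of the tree, which is also connected. The connectors join the sheets.
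* *A bit affects levels only in the interior of its own window.* The tip has level $0$ if the bit is $1$, and level $k$ otherwise.

We now put independent random measures on the edges. The law of each depends only on the edge and on whether it is intact or cut. To form $P_X$, add an atom of mass $1/(2q)$ at each tip and put the remaining mass at the root. We require the following.

**(N1)** $\sigma\le a/10$. The measure of an edge is nonatomic and lives on a fixed set that contains the edge and lies within $a/10$ of it. These sets meet only at vertices. Each edge has mass at most $v$, where $v$ times the number of edges is at most $1/2$.

**(N2)** For some fixed $\eta>0$, each cut edge has a piecewise linear function $\phi$ on $[0,a]$, determined by its measure. It increases by $\eta$ and is constant on the outer thirds. Moreover $|\phi'(y)|\le e^{-u(x)}$ whenever $x$ is within $a/4$ of the edge and projects to $y$.

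**(N3)** Every realization of $P_X$ satisfies (2).

**(N4)** Suppose $\omega,\omega'$ differ in one bit, and fix the measures of the edges not contained in its window. Then the two mixture laws of $(X_1,\dots,X_N)$ are within $1/4$ in total variation.

By (N1), only the edge's own measure contributes to $u(x)$ when $x$ is within $a/4$ of the edge and projects to its middle third.

**Proposition 5.2.** *Under (N1)–(N4), $R_{n,m}\ge c\min\{k^2\eta^2,\,q/n\}$.*

*Proof.* Put $\zeta=c_1\min\{1,\sqrt{q/n}/(k\eta)\}$ with $c_1$ small. Let $f=\zeta\eta F_\omega$ at the vertices. Make $f$ constant on intact edges, and interpolate with $\zeta\phi$ on cut edges. Then $0\le f\le M/2$.

*Claim 1: $f$ extends to a function that is $L$-Lipschitz for $D$.*

The slope of $f$ along $\Gamma$ is at most $\zeta$. Within a sheet, path distance is at most three times Euclidean distance. Distinct sheets are at least $6ka$ apart, while $f$ varies by at most $\zeta ka$. On a connector, $f$ equals its value at the corresponding $v_l$ in every sheet. So $f$ is $C\zeta$-Lipschitz on $\Gamma$ in the Euclidean metric.

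Extend $f$ to $\Gamma\oplus(a/4)$ by nearest point projection. Since $f$ is constant on $\Gamma$ within $a/3$ of each vertex, the extension is well defined and $C\zeta$-Lipschitz. Extend it to $\mathbb R^d$ with the same constant, which is at most $L$ for small $c_1$.

On $\Gamma\oplus(a/4)$ the slope of $f$ is at most $\zeta e^{-u}$, by (N2). Elsewhere $u=0$, by (N1). Integrating along curves proves the claim. With (N3), every realization therefore lies in $\mathcal Q(\alpha,\sigma)$.

*Claim 2: If $\omega,\omega'$ differ in one bit, the mixture laws of the data are within $1/2$ in total variation.*

Fix the measures outside the window. The sets attached to the edges in the window have total $P_X$-mass at most $1/q$, since the $q$ windows are disjoint and congruent. Replace the labels of points in these sets by fair signs $\pm M$.

For each realization, the Kullback–Leibler divergence of the original law from the modified one is at most $n(\zeta k\eta)^2/(qM^2)\le c_1^2/M^2$. So each mixture moves by at most $1/8$ in total variation. After the replacement, the law of the labels given the features depends neither on the bit nor on the measures in the window. Now apply (N4).

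*Completion of the proof.* Take $\omega$ uniform. The value of $f$ at a tip is $0$ or $\zeta k\eta$, according to its bit. By Claim 2, the Bayes squared error there is at least $(\zeta k\eta)^2/16$. The tips have total mass $1/2$. ∎

A *wire* is a segment of length at least $\sigma$ carrying linear density at least $C_w\log n/\Lambda$. On a wire, $u\ge\frac12C_wK(1/2)\log n$. In each construction below, the total length of the wires is at most a fixed power of $n$. We fix $C_w\ge1$ so that their total $D$-length is at most $n^{-2}$.

### 5.3. Hidden gaps

Choose $g\ge4\sigma$, an integer $b\ge1$, a number $V\ge1$ and a mass $w\ge C_wg\log n/\Lambda$. Put

$$
J=\lceil h/(2g)\rceil,\qquad a=3Jbg .
$$

Divide each edge into segments of length $g$. A segment carries mass $Uw$, spread uniformly, and $U=1$ on the outer thirds of the edge. The middle third consists of $J$ independent blocks of $b$ segments.

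- In a block of an intact edge, every $U$ lies in $[1,V]$.
- In a block of a cut edge, exactly one segment, the *gap*, has $U=0$. The others have $U\in[1,V]$.

Every segment other than a gap is a wire. We will have $q,k\le n$, so the wires have total length $O(n^2)$. Condition (N1) holds with $v=3JbVw$, provided the mass bound is met. Condition (N2) holds with $\eta=Jg/2$: let $\phi$ have slope $1$ on the central half of each gap, where $u=0$.

Condition (N3) holds provided that

$$
k(3Jg)^{\xi\wedge1}\le1. \tag{8}
$$

To see this, note that each level has $D$-diameter at most $n^{-2}$. Every point of $S$ reaches a vertex by crossing at most $J-1$ gaps, whose total length is at most $h/2$. Consecutive levels are separated by $J$ gaps. So a ball of radius $\varepsilon\ge h$ covers the points attached to $j$ consecutive levels, where

$$
j=1+\Bigl\lfloor\frac{\varepsilon-h}{Jg}\Bigr\rfloor\ge\frac{\varepsilon}{3Jg}.
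$$

Therefore

$$
\mathcal N(\varepsilon)\le1+k\min\{1,3Jg/\varepsilon\}\le1+k(3Jg/\varepsilon)^{\xi\wedge1}\le2\varepsilon^{-\xi}.
$$

To check (N4), we sample from $P_X$ in two stages. First *select* each segment with probability $Vw$, and a tip or the root otherwise. If a segment is selected, place the point uniformly on it with probability $U/V$, and at the root otherwise. The first stage does not depend on the $U$'s.

**Theorem 5.3.** *If $r\ge CH\log n$, then $R_{n,m}\ge cH^2$.*

*Proof.* Take $g=4H$, $k=b=V=1$ and $w=C_wg\log n/\Lambda$. Then $J=1$ and $a=12H$. Take $t=\lfloor1/(120H)\rfloor$, so that $q\asymp H^{-d}=nH^2$. Condition (8) holds.

The quantity $Nw=4C_wH\log n/r$ is as small a constant as we wish. Since $q\le N$, the mass bound in (N1) holds. A window contains $O(1)$ segments, so with probability at least $3/4$ none of them is ever selected. This gives (N4), and Proposition 5.2 applies. ∎

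For smaller $r$ the segments are sampled often, and we hide the gaps by matching moments.

**Lemma 2.** *Let $V\ge4$, let $p,b\ge1$ be integers, and put $\theta=e^{-3p/\sqrt V}$. There are laws $\pi_0$ on $[1,V]^b$ and $\pi$ on $(\{0\}\cup[1,V])^b$ that give the same expectation to every polynomial of degree at most $p$ in each variable. Under $\pi$ at most one coordinate is zero, and the probability that none is zero is at most $e^{-\theta b}$.*

*Proof.* Let $x_0,\dots,x_p$ be the extremal points of the Chebyshev polynomial $T_p$, moved affinely to $[1,V]$. Lagrange interpolation gives weights $l_j$ of alternating sign such that $Q(0)=\sum_jl_jQ(x_j)$ whenever $\deg Q\le p$. Taking for $Q$ the constant $1$ and then the moved Chebyshev polynomial gives $\sum_jl_j=1$ and

$$
\tau:=\sum_j|l_j|=T_p\Bigl(\frac{V+1}{V-1}\Bigr)\le\Bigl(\frac{\sqrt V+1}{\sqrt V-1}\Bigr)^p\le\frac1\theta .
$$

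The measures

$$
\sum_{l_j>0}l_j\delta_{x_j}\qquad\text{and}\qquad\delta_0+\sum_{l_j<0}|l_j|\delta_{x_j}
$$

both have mass $(\tau+1)/2$. Normalize them to obtain $\nu_0$ and $\nu_1$. These have the same moments up to order $p$, and $\nu_1\{0\}\ge\theta$.

Let $\pi_0=\nu_0^{\otimes b}$. Under $\pi$, draw the coordinates in order, from $\nu_1$ until a zero appears and from $\nu_0$ afterwards. Given its predecessors, each coordinate has the first $p$ moments of $\nu_0$. Conditioning from the last coordinate backwards proves the first assertion. The second is immediate. ∎

**Theorem 5.4.** *If $\kappa\le1$, then $R_{n,m}\ge c\rho^2\ell^{-C}N^{-C\sqrt\kappa}$.*

*Proof.* By Theorems 5.1 and 5.3, and by enlarging $C$, we may assume that $\rho>h$, $r\le CH\log n$ and $\kappa\le1/(64C_w)$. Then $s\to0$, and $s\le C\ell\rho$ by (1). Take

$$
V=\ell^2\wedge\frac1{16C_w\kappa},\qquad g=\frac r{4C_wV},\qquad w=\frac{\ell}{4NV}=\frac{C_wg\ell}{\Lambda},
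$$

$$
p=\lceil2\ell\rceil,\qquad b=\lceil2\ell/\theta\rceil,\qquad k=1\vee\lfloor\rho/(6s)\rfloor,
$$

with $\theta$ as in Lemma 2. Then $V\ge4$ and $g\ge4\sigma$, and

$$
b\le C\ell N^{C\sqrt\kappa},\qquad cs/\ell^2\le Jg\le2s,\qquad\rho/12\le ks\le C\ell\rho .
$$

Condition (8) holds. For $k=1$ this is because $6s\le1$, and for $k>1$ it is because $\rho\le s^{(1-\xi)_+}$.

Put $q_0=c_2n\rho^2(b\ell)^{-d-5}$ with $c_2$ small. If $q_0<1$, Theorem 5.1 already gives the result. Otherwise take $t=\lfloor q_0^{1/d}\rfloor$.

The network fits in the cube, because $10tka\le Ctb\ell\rho$ and $\rho\le H$ implies $n\rho^2\le\rho^{-d}$. Because $\rho^4\le\Lambda s/n$, the mass bound in (N1) also holds:

$$
Cqk^2JbVw\le\frac{Cq\,b\,\ell^5\rho^2}{\Lambda s}\le\frac{Cq\,b\,\ell^5}{n\rho^2}\le\frac12 .
$$

In particular there are at most $1/(2Vw)\le N$ segments.

Give intact blocks the law $\pi_0$. Give cut blocks the law $\pi$ conditioned to contain a zero. Removing this conditioning in one window changes each mixture by at most $Ne^{-\theta b}\le1/N$.

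Each segment is selected a binomial number of times, with mean $\ell/4$. So the probability that some segment is selected more than $p$ times is at most $N(e\ell/(4p))^p\le1/N$.

Condition on any first stage in which this does not happen. The law of the features is then a polynomial of degree at most $p$ in each $U$. By Lemma 2, its average is the same whether a block has law $\pi_0$ or $\pi$. The total variation in (N4) is thus at most $3/N$.

Finally $k\eta\ge c\rho/\ell^2$ and $q\ge cq_0$. Proposition 5.2 gives $R_{n,m}\ge c\rho^2(b\ell)^{-d-5}$. ∎

### 5.4. Hidden shortcuts

When $\kappa$ is large, we hide a small excess of mass on one of many parallel routes.

**Theorem 5.5.** *Let $0<\xi<d$, $\alpha\ge1$ and $\sigma\ge n^{-A_0}$. Then $R_{n,m}\ge ch^2n^{c/\sqrt{\kappa\vee1}}$.*

*Proof.* Let $K_1=\int_{-1}^1K(|y|)\,dy$. A straight line of linear density $\varrho$ produces $u=\Lambda K_1\varrho$ on itself, and no more elsewhere.

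Fix a small $\delta>0$ and a large $C_*$, and put $c_*=\delta\min\{1,\sqrt{K_1/6}\}$. Define

$$
E=n^\delta,\qquad G=n^{c_*/\sqrt{\kappa\vee1}},\qquad k=\lfloor(G/C_*)^{1/(d+4)}\rfloor,\qquad t=\lceil(k^2h^{-\xi})^{1/d}\rceil,
$$

$$
g=6\sigma,\qquad J=\lceil hE/g\rceil,\qquad b=\lceil JE^3\rceil,\qquad a=10bg,\qquad u_0=\log(2Jg/h).
$$

Then $G\le E$ and $\delta\log n\le u_0\le C\log n$. If $k=0$, the result follows from Theorem 5.1, so let $k\ge1$.

Edges of the combs and connectors are always intact. Make them wires. Every other edge, identified with $[0,a]\times\{0\}$ in its sheet, carries a *ladder*. The ladder has

- bars $\{0.4a+ig\}\times[0,(b-1)g]$, for $0\le i\le J$;
- rungs $[0.4a+(i-1)g,\,0.4a+ig]\times\{jg\}$, for $1\le i\le J$ and $0\le j<b$.

The $b$ rungs with the same $i$ form a *wall*.

Put linear density $C_w\log n/\Lambda$ on the bars, on the two parts of the edge outside the ladder, and on the first and last sixth of every rung. In addition, give each rung a uniform mass $w_0$ and each wall an extra mass $w$, where

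$$
w_0=\frac{gu_0}{K_1\Lambda},\qquad w=\frac{g\log G}{K_1\Lambda}.
$$

On a cut edge, the extra mass is spread evenly over all $b$ rungs. On an intact edge, it is spread over one rung, chosen uniformly and independently for each wall.

*Claim 1: (N1) holds.*

We have $tk\le2Eh^{-\xi/d}$ and $a\le CE^4H$. Since $\xi<d$, the product $h^{-\xi/d}H$ is a negative power of $n$. Thus $10tka\le1/E$ for small $\delta$.

Each edge carries at most $CJb$ segments of length $g$. Summed over the edges, this bound is at most

$$
Cqk^2Jb\le C(tkb)^d\le C(E\sigma)^{-d}.
$$

Each segment has mass at most $C\log n/\beta\le C\sigma^d\log n$. The total mass therefore tends to zero, and the total length is polynomial in $n$.

*Claim 2: (N2) holds with $\eta=h/(6e)$.*

Take a point that projects to the central third of a wall of a cut edge. It is within $\sigma$ of at most one rung, and of no wire. There $u\le u_0+(\log G)/b\le u_0+1$. Let $\phi$ have slope $e^{-u_0-1}$ on these central thirds. Its total increase is $Jge^{-u_0-1}/3=h/(6e)$.

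*Claim 3: (N3) holds.*

On the middle two thirds of a rung, $u\ge u_0$. On the middle two thirds of a chosen rung, $u\ge u_0+\log G$. The rest of a rung is wire. Consequently:

- every point of $S$ is within $D$-distance $h/2$ of a vertex;
- the ends of any edge are within $h/2$ of each other;
- the ends of an intact edge are within $h/G$ of each other.

Walk around a spanning tree of each level, and cut the walk into runs of $\lfloor G/2\rfloor$ edges. This gives

$$
\mathcal N(h)\le k+1+Cqk^2/G\le k+1+Ck^4h^{-\xi}/G. \tag{9}
$$

Every vertex in a sheet is within $Ck$ edges of its comb, and the combs are joined by wires. Hence $\mathcal N(\varepsilon)=1$ for $\varepsilon\ge C_2kh$, where $C_2\ge1$ is a constant.

For $h\le\varepsilon\le C_2kh$, it suffices that (9) be at most $2(C_2k)^{-d}h^{-\xi}$. The last term of (9) is at most half of this when $C_*$ is large. So is $k+1$ when $\delta<\xi/(2+\xi)$, because $k^{d+1}\le n^\delta$.

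*Claim 4: (N4) holds.*

Let $P_0$ be the marginal obtained by loading every ladder in the window as if it were cut. Under either value of the bit, let $\mathcal W$ be the set of walls on intact edges in the window. Then $|\mathcal W|\le Ck^2J\le CEJ$.

For a choice $\mathbf j$ of one rung in each of these walls, let $P_{\mathbf j}$ be the marginal. Its average over $\mathbf j$ is $P_0$. Under $P_0$, all rungs of a wall have the same linear density, which is at least $w_0/g$. Expanding $P_{\mathbf j}-P_0$ wall by wall gives

$$
\int\frac{dP_{\mathbf j}}{dP_0}\,\frac{dP_{\mathbf j'}}{dP_0}\,dP_0\le1+\frac{w^2}{w_0}\,\#\{W\in\mathcal W:j_W=j'_W\}.
$$

By the choice of $c_*$,

$$
x:=\frac{Nw^2}{w_0}=\frac{6\kappa\log^2G}{K_1u_0}\le\delta\log n .
$$

Raise the first inequality to the power $N$ and average over independent $\mathbf j,\mathbf j'$. The $\chi^2$-divergence of the mixture from $P_0^{\otimes N}$ satisfies

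$$
1+\chi^2\le(1+e^x/b)^{|\mathcal W|}\le e^{C/E}\to1 .
$$

Both mixtures are thus close to the same law, which gives (N4).

*Completion of the proof.* Since $q\ge k^2h^{-\xi}=nk^2h^2$, Proposition 5.2 yields

$$
R_{n,m}\ge ck^2h^2\ge ch^2G^{2/(d+4)}.\qquad ∎
$$

### 5.5. Comparison of the lower and upper bounds

Theorems 4.1, 4.2, 5.1 and 5.3–5.5 together prove Theorem 1.1. The first corollary is immediate from it.

**Corollary 5.6.** *Let $\sigma\le H$ and $N\le n^{A_0}$. Then*

$$
R_{n,m}=\begin{cases}h^2\,n^{o(1)}&\text{if }\kappa\to\infty,\\ \rho^2\,n^{o(1)}&\text{if }\kappa\to0.\end{cases}
$$

*Suppose also that $0<\xi<d$, $\alpha\ge1$ and $\sigma\ge n^{-A_0}$. Then $R_{n,m}=h^2n^{o(1)}$ only if $\kappa\to\infty$, and*

$$
R_{n,m}\asymp n^{-2/(2+\xi)}\quad\Longleftrightarrow\quad N\succeq\alpha\sigma^{-d}\log^2n .
$$

For example, take $d=4$, $\xi=1$, $\alpha\ge1$ and $\sigma\le n^{-1/3}$. Then $\Lambda\ge n$ and $\rho=H$. The risk is $n^{-1/3+o(1)}$ when $N\ll\alpha\sigma^{-4}$, and $n^{-2/3+o(1)}$ when $N\gg\alpha\sigma^{-4}$.

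The class $\mathcal P_n$ of ASW is the union of the $\mathcal Q(\alpha,\sigma)$ over all pairs satisfying their conditions (C2) and (C3). For fixed $\gamma>0$ these read

$$
\alpha\le c\sqrt{\frac{m\sigma^d}{\log m}},\qquad m^{-1/(d(1+\gamma))}\le\sigma\le\tfrac18n^{-1/(d-1)}. \tag{10}
$$

Let $R_S$ and $R_{SS}$ be the supervised and semisupervised minimax risks over $\mathcal P_n$.

**Corollary 5.7.** *Let $d\ge2$ and $0\le\xi\le d$, and suppose that (10) can be satisfied. Then*

$$
R_S\asymp n^{-2/(2+d)},\qquad cn^{-2/(2+\xi)}\le R_{SS}\le C\Bigl(n^{-2/(2+\xi)}+\frac{\log m}{n}\Bigr).
$$

*In particular, if $\log m\preceq n^{\xi/(2+\xi)}$, then*

$$
R_{SS}/R_S\asymp n^{-2(d-\xi)/((2+\xi)(2+d))}.
$$

*Proof.* By (10), $m\ge n$ and $m\sigma^d\ge m^{\gamma/(1+\gamma)}$. So $\alpha=1$ is admissible for large $n$.

A supervised learner has $N=n$, and then $\alpha=1$ gives $r=\sigma^{1-d}/n\ge1$. Theorem 5.3 gives the lower bound on $R_S$. The Euclidean kernel estimator gives the upper bound.

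With the unlabeled data, every admissible pair has $\kappa\ge c\sqrt{m\sigma^d}\ge\ell^2$. Apply Theorem 5.1 and Theorem 6.1 below. ∎

## 6. Adaptive semisupervised inference

As in ASW, we choose the tuning parameters on held-out data.

**Theorem 6.1.** *There is an estimator, depending only on $K$ and $M$, that satisfies the bounds of Theorems 4.1 and 4.2 with an additional term $C\ell/n$, simultaneously for all $\alpha\ge0$, $\sigma\le1$ and $0\le\xi\le d$.*

*Proof.* Use the third part of the labeled data to select by least squares among the following candidates.

- The kernel estimators with $(\beta',\sigma')\in N^{-3}\mathbb Z^2$, where $0\le\beta'\le N$ and $N^{-2}\le\sigma'\le1$, and with dyadic bandwidth in $[1/N,1]$.
- The graph estimators with dyadic $\varepsilon,\lambda\in[1/N,1]$ and $1\le I\le N$.

The number of candidates is polynomial in $N$, so by (4) the selection costs $C\ell/n$. The proofs in Section 4 tolerate rounding $t$, $\varepsilon$ and $\lambda$ up to powers of two. If the required $t$ or $\lambda$ exceeds $1$, the corresponding bound is trivial.

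It remains to approximate $(\beta,\sigma)$ when $\kappa\ge1$. If $\sigma\ge N^{-2}$, rounding this pair to the grid changes $\hat u$ by at most a constant, because $K$ is Lipschitz. So (6) persists with $C\Delta$ in place of $\Delta$.

If $\sigma<N^{-2}$, then $\Lambda\le1/N$, and Lemma 1 gives

$$
D(x,y)\le\|x-y\|\le3D(x,y)+C/N .
$$

The Euclidean metric, which is the candidate $\beta'=0$, then satisfies (6) with $\Delta=3$. ∎

## 7. Discussion

For $0<\xi<d$, the unlabeled sample size needed in this model is linear in $\alpha$. The factor $\log^2n$ has two sources. A route can have $u$ of order $\log n$ and still matter to the metric. The largest sampling fluctuation among polynomially many such routes is then of order $\log n/\sqrt\kappa$. Theorem 5.5 shows that no estimator avoids this loss.

An upper bound on $\sigma$ is needed in Theorem 1.1. Suppose $H\ll\sigma\le1$ and $\alpha\ge n$, and divide the unit cube into cubes of diameter about $\sigma/2$. Those of mass at least $C\log n/\beta$ have $D$-diameter at most $1/n$. The others have total mass $O(\log n/n)$. A histogram therefore has risk $O((\sigma^{-d}+\log n)/n)=o(H^2)$, however large $r$ is.

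We have not determined the power of the logarithm in part 4 of Theorem 1.1, or the exact exponent when $\kappa$ stays bounded away from zero and infinity. We also do not know whether the adaptation term $\log N/n$ is necessary when $\xi=0$. Finally, the graph estimator searches over exponentially many codes, and we make no claim about its computational cost.
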